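\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\supp}{supp}

\title{A dyadic proof of the sharp modulus of continuity\\ for the critical fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiao showed that, for $sp=p-1$, weak solutions of $(-\Delta_p)^su=f$ have the
interior modulus of continuity
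\[
 Cr\left(1+\int_r^1\omega(t)\,\frac{\mathrm dt}{t}\right)^{1/(p-1)},
\]
where $\omega$ is the modulus of $f$. We give a short proof for all $p>1$ that
stays within the weak formulation. Two consecutive increments of step $h$ add up
to one increment of step $2h$, and a single test function turns this identity
into a recursion between dyadic scales. No viscosity solutions, doubling of
variables or comparison profiles are needed. A dyadic sum of bump functions
also gives a short proof that the modulus is sharp.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $n\ge1$, $1<p<\infty$ and $0<s<1$. This paper concerns the interior
regularity of weak solutions of $(-\Delta_p)^su=f$ in $B_2\subset\R^n$, where
$f$ is locally bounded and
\[
 (-\Delta_p)^su(x)=\operatorname{PV}\int_{\R^n}
 \frac{J(u(x)-u(y))}{|x-y|^{n+sp}}\dd y,\qquad J(t)=|t|^{p-2}t.
\]
Brasco, Lindgren and Schikorra \cite[Theorem~1.4]{BLS} ($p\ge2$) and Garain and
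Lindgren \cite[Theorem~1.2]{GL} ($p<2$) obtained every H\"older exponent below
$\min\{1,sp/(p-1)\}$. By the Ishii--Lions method, Biswas and Topp
\cite[Theorems~1.1 and~1.2]{BT} attained this exponent for $sp\ne p-1$. For
$sp=p-1$ they found a log-Lipschitz bound with some power of the logarithm.
The optimal result at this critical order is due to Xiao \cite{X}, and our
purpose is to prove it more simply.

From now on $sp=p-1$. The space $L^{p-1}_{sp}(\R^n)$ consists of the measurable
$u$ for which $|u(y)|^{p-1}(1+|y|)^{-n-sp}$ is integrable. We write
\begin{gather*}
 \Tail(u;x_0,R)^{p-1}=R^{sp}\int_{|y-x_0|\ge R}
   \frac{|u(y)|^{p-1}}{|y-x_0|^{n+sp}}\dd y,\\
 \omega(f;t)=\operatorname*{ess\,sup}
   \bigl\{|f(x)-f(y)|:x,y\in B_{3/2},\ |x-y|\le t\bigr\},
\end{gather*}
where null sets of pairs $(x,y)$ are those of Lebesgue measure on $\R^{2n}$.

\begin{theorem}[{\cite[Theorem~1.2]{X}}]\label{thm:main}
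Suppose that $p>1$, $sp=p-1$, $f\in L^\infty_{\mathrm{loc}}(B_2)$, and that
$u\in W^{s,p}_{\mathrm{loc}}(B_2)\cap L^{p-1}_{sp}(\R^n)$ solves
$(-\Delta_p)^su=f$ weakly in $B_2$. Put
\[
 A=\norm{u}_{L^\infty(B_{3/2})}+\Tail(u;0,3/2)
   +\norm{f}_{L^\infty(B_{3/2})}^{1/(p-1)}.
\]
There is $C=C(n,p)$ such that, whenever $x,y\in B_1$ and $0<|x-y|\le1$,
\begin{equation}\label{eq:main}
 |u(x)-u(y)|\le C|x-y|\left[A+
 \left(\int_{|x-y|}^1\omega(f;t)\,\frac{\mathrm dt}{t}\right)^{1/(p-1)}\right].
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Theorem~1.1 and Corollary~1.3]{X}}]\label{cor:main}
In the setting of Theorem~\ref{thm:main}, distinct points $x,y\in B_1$ satisfy
\[
 \frac{|u(x)-u(y)|}{|x-y|}\le C\min\left\{
 A\bigl(1+\bigl|\log|x-y|\bigr|\bigr)^{1/(p-1)},\
 A+\left(\int_0^1\omega(f;t)\,\frac{\mathrm dt}{t}\right)^{1/(p-1)}\right\}.
\]
\end{corollary}
\begin{proof}
If $|x-y|\le1$, use \eqref{eq:main} and $\omega(f;t)\le2A^{p-1}$. Otherwise use
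$|u(x)-u(y)|\le2A$.
\end{proof}

The proof in \cite{X} passes to viscosity solutions, doubles the variables, and
estimates the operator at a contact point in several regions. Its positive term
comes from a reflection on an annular cone, and it is matched with a smooth
concave profile built from $\omega(f;\cdot)$.

We argue instead by induction on the scale. Suppose that the increments of $u$
over distances up to $2r$ are at most $2Sr$. For $|h|\le r$, the increment
$w=u(\cdot+h)-u$ then satisfies
\begin{equation}\label{eq:pair}
 w(y)+w(y+h)=u(y+2h)-u(y)\le2Sr.
\end{equation}
So $w\le Sr$ at one of any two points $y$, $y+h$. At a point where
$w>(S+\tau)r$, the interaction with the set $\{w\le Sr\}$ contributes at least
$cS^{p-2}\tau$ to the equation for $w$, whose right-hand side is at most
$\omega(f;r)$. Testing with a truncation of $w$ shows that, up to summable
errors, $S^{p-1}$ grows by at most $C\omega(f;r)$ when the scale is halved.
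Summing over the scales gives \eqref{eq:main}. The ranges $p<2$ and $p\ge2$ are
treated together. The only regularity result we quote for
Theorem~\ref{thm:main} is the H\"older estimate of \cite{BLS,GL} with an
exponent below $1$. The proof in \cite{X} relies on such an estimate too.

Several ingredients are borrowed. The equation for $w$ underlies the work of
Brasco and Lindgren \cite{BL} and of \cite{BLS,GL}, and testing with
truncations is De Giorgi's idea. A lower bound for a nonlocal operator at large
values of a derivative, drawn from information on the function itself, is the
nonlinear maximum principle of Constantin and Vicol \cite{CV}. Our use of
\eqref{eq:pair} is a discrete form of it, and it replaces the second difference
of the modulus that appears in \cite{KNV,X}. As in \cite{BT,X}, we localize by
subtracting a penalty and control the resulting error by H\"older continuity.

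For completeness we also reprove the sharpness of \eqref{eq:main}, in
Theorem~\ref{thm:sharp}. The one-dimensional odd example is Xiao's. We build its
slope one dyadic bump at a time, so that one estimate for a single bump replaces
the smoothing of $\omega$ and the range-by-range estimates of
\cite[Section~5]{X}.

Section~\ref{sec:prelim} derives an integral inequality for increments.
Section~\ref{sec:integral} estimates the positive and negative parts of its
integrand, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:sharp}, on sharpness, is independent of that proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and elementary inequalities}

Constants $c,C>0$, including those implicit in $\asymp$, depend on $n$ and $p$
alone. We fix the exponents
\[
 \alpha=\min\{1,p-1\},\qquad \mu=\frac{\alpha}{16(2n+1)},\qquad
 \kappa=1-\frac\mu p.
\]
They satisfy $3/4<\kappa<1$, $\kappa p>p-1$ and $(1-\kappa)(p-1)<\mu$.

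The quotient $(J(a)-J(b))/(a-b)$ is homogeneous of degree $p-2$, and it extends
to a positive continuous function on $\{|a|+|b|=1\}$. Hence
\begin{equation}\label{eq:J1}
 J(a)-J(b)\asymp(|a|+|b|)^{p-2}(a-b)\qquad(a>b).
\end{equation}
Since $|a-b|\le|a|+|b|$, it follows that
\begin{equation}\label{eq:J2}
 |J(a)-J(b)|\le C|a-b|^\alpha(|a|+|b|)^{p-1-\alpha}\qquad(a,b\in\R).
\end{equation}

\subsection{Weak solutions}

Let $K(z)=|z|^{-n-sp}$. That $u$ solves the equation weakly in $B_2$ means
\begin{equation}\label{eq:weak}
 \frac12\iint J(u(x)-u(y))(\zeta(x)-\zeta(y))K(x-y)\dd x\dd y=\int f\zeta\dd x
 \qquad\text{for }\zeta\in C_c^\infty(B_2).
\end{equation}
The next statement is \cite[Theorem~1.4]{BLS} (with the comment on local
boundedness that follows it) for $p\ge2$, and \cite[Theorem~1.2]{GL} for $p<2$.

\begin{proposition}\label{prop:holder}
Let $u$ and $f$ be as in Theorem~\ref{thm:main}. Then $u$ has a representative
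that is continuous in $B_2$, and for $B_{4R}(x_0)\Subset B_2$,
\[
 [u]_{C^{\kappa}(B_{R/8}(x_0))}\le\frac{C}{R^\kappa}
 \Bigl(\norm{u}_{L^\infty(B_{2R}(x_0))}+\Tail(u;x_0,2R)
 +R\norm{f}_{L^\infty(B_{2R}(x_0))}^{1/(p-1)}\Bigr).
\]
\end{proposition}

Taking $R=1/16$ and $x_0\in B_{11/8}$ gives $[u]_{C^\kappa(B_{11/8})}\le C_0A$,
with $C_0=C_0(n,p)\ge1$. We may suppose that $A>0$. We divide $u$ by $C_0A$ and
$f$ by $(C_0A)^{p-1}$, and so assume until the end of
Section~\ref{sec:proof} that
\begin{equation}\label{eq:normal}
 \norm{u}_{L^\infty(B_{3/2})}+\Tail(u;0,3/2)\le1,\qquad
 \norm{f}_{L^\infty(B_{3/2})}\le1,\qquad [u]_{C^\kappa(B_{11/8})}\le1.
\end{equation}

\subsection{The inequality for increments}

Fix a smooth radial cutoff $0\le\theta\le1$ that equals $1$ on $B_{1/16}$ and
is supported in $B_{1/8}$. Put $K_0=\theta K$ and $H=K-K_0$. For
$x,x'\in B_{5/4}$ and $y\in\R^n$,
\begin{equation}\label{eq:H}
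 H(x-y)\le\frac{C}{(1+|y|)^{n+sp}},\qquad
 |H(x-y)-H(x'-y)|\le\frac{C|x-x'|}{(1+|y|)^{n+sp}}.
\end{equation}
Let $T(x)=\int J(u(x)-u(y))H(x-y)\dd y$. By \eqref{eq:J2}, \eqref{eq:normal}
and \eqref{eq:H},
\begin{equation}\label{eq:T}
 |T(x)-T(x')|\le C|x-x'|^{\kappa\alpha}
 \int\frac{(1+|u(y)|)^{p-1}}{(1+|y|)^{n+sp}}\dd y\le C|x-x'|^{\alpha/8}
\end{equation}
for $x,x'\in B_{5/4}$. Moving $H$ to the right-hand side of \eqref{eq:weak}
gives
\begin{equation}\label{eq:near}
 \frac12\iint J(u(x)-u(y))(\zeta(x)-\zeta(y))K_0(x-y)\dd x\dd y
 =\int(f-T)\zeta\dd x
\end{equation}
for $\zeta\in C_c^\infty(B_{5/4})$. As $\kappa p>p-1$, mollification and
dominated convergence extend \eqref{eq:near} to all $\zeta\in C^\kappa$ with
compact support in $B_{5/4}$.

The left-hand side of \eqref{eq:near} involves $u$ only in $B_{11/8}$. Keeping
$T$ unchanged, we replace $u$ by the extension
$\inf_{y\in B_{11/8}}(u(y)+|\cdot-y|^\kappa)$. Then \eqref{eq:near} still holds
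and
\begin{equation}\label{eq:global}
 |u(x)-u(y)|\le|x-y|^\kappa\qquad(x,y\in\R^n).
\end{equation}
Finally, set $\varpi(r)=\omega(f;r)+r^{\alpha/8}$.

\begin{lemma}\label{lem:increment}
Let $|h|\le r\le1/8$. Let $\zeta\ge0$ be of class $C^\kappa$, with $\supp\zeta$
and $h+\supp\zeta$ contained in $B_{5/4}$, and define
\[
 I(x,y)=\bigl[J(u(x+h)-u(y+h))-J(u(x)-u(y))\bigr]\bigl(\zeta(x)-\zeta(y)\bigr).
\]
Then
\begin{equation}\label{eq:increment}
 \iint I(x,y)K_0(x-y)\dd x\dd y\le C\varpi(r)\int\zeta\dd x.
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{eq:near} with $\zeta(\cdot-h)$ and with $\zeta$, and subtract. The
left-hand side of \eqref{eq:increment} equals
\[
 2\int\bigl[f(x+h)-f(x)\bigr]\zeta(x)\dd x
 -2\int\bigl[T(x+h)-T(x)\bigr]\zeta(x)\dd x.
\]
By Fubini's theorem, the first integral is at most $\omega(f;r)\int\zeta$ for
almost every $h\in B_r$. It is continuous in $h$, so the bound holds for every
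$|h|\le r$. The second integral is controlled by \eqref{eq:T}.
\end{proof}

\section{Integral estimates for a truncated increment}\label{sec:integral}

We work in the balls $D_r=B_{1+5\sqrt r}$, which shrink to $\overline B_1$ as
$r\downarrow0$. In this section $0<r\le2^{-10}$, $S\ge1$, and we assume that
\begin{equation}\label{eq:hyp}
 |u(x)-u(y)|\le2Sr\qquad\text{for }x,y\in D_{2r}\text{ with }|x-y|\le2r.
\end{equation}
Given $|h|\le r$ and $\tau>0$, define
\begin{equation}\label{eq:zeta}
 w=u(\cdot+h)-u,\qquad \psi(x)=r^{1/4}\operatorname{dist}(x,D_r),\qquad
 \zeta=\bigl(w-(S+\tau)r-\psi\bigr)_+.
\end{equation}
By \eqref{eq:global}, $w\le r^{3/4}$. Thus $\zeta(x)>0$ forces
$\operatorname{dist}(x,D_r)<\sqrt r$, and then
\begin{equation}\label{eq:support}
 B_{3r}(x)\subset B_{1+7\sqrt r}\subset D_{2r}\subset B_{5/4}.
\end{equation}
In particular, Lemma~\ref{lem:increment} applies to $\zeta$. For a pair $(x,y)$
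we abbreviate
\[
 a=u(x+h)-u(y+h),\qquad b=u(x)-u(y).
\]
Then $I=(J(a)-J(b))(\zeta(x)-\zeta(y))$ and $a-b=w(x)-w(y)$.

\begin{lemma}\label{lem:positive}
The positive part of $I$ satisfies
\[
 \iint I_+(x,y)K_0(x-y)\dd x\dd y\ge cS^{p-2}\tau\int\zeta\dd x.
\]
\end{lemma}
\begin{proof}
Write $M=Sr$ and fix $x$ with $\zeta(x)>0$, so that $w(x)>M+\tau r$. Let
\[
 G=\bigl\{y\in B_{3r}(x):\ w(y)\le M,\quad M/2\le|a|+|b|\le8M\bigr\}.
\]
We claim that for each $z\in B_r(x)$, one of the points $z-2h$, $z-h$, $z$,
$z+h$ lies in $G$.

These four points and their translates by $h$ lie in $B_{3r}(x)\subset D_{2r}$.
Hence \eqref{eq:hyp}, applied twice through a midpoint, gives $|a|,|b|\le4M$
for each of them. By \eqref{eq:pair}, $w\le M$ at one of any two consecutive
points. There are two cases.
\begin{itemize}
\item Suppose $u(z)\ge u(x)+M/2$. If $w(z)\le M$, take $y=z$. Otherwise take
$y=z+h$, for which $w(y)\le M$ and $u(y)>u(z)$. In either event $b\le-M/2$.
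\item Suppose $u(z)<u(x)+M/2$, so that $u(z)<u(x+h)-M/2$. If $w(z-h)\le M$,
take $y=z-h$. Otherwise take $y=z-2h$, for which $w(y)\le M$ and
$u(y+h)<u(z)$. In either event $a\ge M/2$.
\end{itemize}
This proves the claim. Four translates of $G$ therefore cover $B_r(x)$, and
$|G|\ge|B_r|/4$.

For $y\in G$ we have $\zeta(y)=0$ and $a-b\ge\tau r$. So \eqref{eq:J1} gives
$I(x,y)\ge cM^{p-2}\tau r\,\zeta(x)$. Moreover $K_0(x-y)\ge cr^{-n-(p-1)}$.
Consequently
\[
 \int I_+(x,y)K_0(x-y)\dd y\ge cM^{p-2}\tau r\cdot r^{1-p}\,\zeta(x)
 =cS^{p-2}\tau\,\zeta(x),
\]
and it remains to integrate in $x$.
\end{proof}

\begin{lemma}\label{lem:negative}
The negative part of $I$ satisfies
\[
 \iint I_-(x,y)K_0(x-y)\dd x\dd y\le Cr^{\alpha/4}
 \left(\int\zeta\dd x\right)^{1-\mu}.
\]
\end{lemma}
\begin{proof}
Suppose that $I(x,y)<0$ and $d=|x-y|<1$. Then $a-b$ and $\zeta(x)-\zeta(y)$
have opposite signs. Since $\zeta$ is a nondecreasing $1$-Lipschitz function of
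$w-\psi$, the number $(a-b)-(\psi(x)-\psi(y))$ has the sign of
$\zeta(x)-\zeta(y)$ and at least its size. Therefore
\[
 |a-b|+|\zeta(x)-\zeta(y)|\le|\psi(x)-\psi(y)|\le r^{1/4}d.
\]
Together with \eqref{eq:J2} and $|a|,|b|\le d^\kappa$, this yields
\[
 |J(a)-J(b)|\le Cr^{\alpha/4}d^{\kappa(p-1)},\qquad
 |\zeta(x)-\zeta(y)|\le d^\mu\bigl(\zeta(x)^{1-\mu}+\zeta(y)^{1-\mu}\bigr).
\]
Multiplying these bounds and integrating, we get
\[
 \iint I_-K_0\dd x\dd y\le Cr^{\alpha/4}\int\zeta^{1-\mu}\dd x
 \int_{B_1}|z|^{\mu-(1-\kappa)(p-1)-n}\dd z.
\]
The last integral is finite by the choice of $\kappa$. H\"older's inequality on
$\supp\zeta\subset B_2$ completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Halving the scale}

\begin{proposition}\label{prop:step}
Let $0<r\le2^{-10}$ and $S\ge1$, and assume \eqref{eq:hyp}. Then
\[
 |u(x)-u(y)|\le\bigl(S+CS^{2-p}\varpi(r)+Cr\bigr)\,r
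 \qquad\text{for }x,y\in D_r\text{ with }|x-y|\le r.
\]
\end{proposition}
\begin{proof}
Let $|h|\le r$ and take $\zeta$ from \eqref{eq:zeta}.
Lemmas~\ref{lem:increment}, \ref{lem:positive} and~\ref{lem:negative} give
\[
 \bigl(cS^{p-2}\tau-C\varpi(r)\bigr)\int\zeta\dd x
 \le Cr^{\alpha/4}\left(\int\zeta\dd x\right)^{1-\mu}.
\]
Choose $\tau=C_1S^{2-p}\varpi(r)$, with $C_1=C_1(n,p)$ so large that the factor
on the left is at least $\varpi(r)\ge r^{\alpha/8}$. Then
\[
 \int\zeta\dd x\le Cr^{\alpha/(8\mu)}=Cr^{2(2n+1)}.
\]
Let $m=\max\zeta$, so that $m\le1$. By \eqref{eq:global},
$|\zeta(x)-\zeta(y)|\le3|x-y|^{1/2}$ when $|x-y|\le1$. Hence $\zeta\ge m/2$ on
a ball of radius $(m/6)^2$, and $\int\zeta\ge cm^{2n+1}$. It follows that
$m\le Cr^2$. As $\psi$ vanishes on $D_r$, we have shown that
\[
 u(x+h)-u(x)\le(S+\tau)r+Cr^2\qquad(x\in D_r,\ |h|\le r).
\]
Now take $h=y-x$, and then exchange $x$ and $y$.
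\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r_j=2^{-j}$. With $C$ from Proposition~\ref{prop:step}, define
\[
 S_9=2^9,\qquad
 S_j=S_{j-1}\bigl(1+CS_{j-1}^{1-p}\varpi(r_j)+Cr_j\bigr)\quad(j\ge10).
\]
Then $|u(x)-u(y)|\le S_jr_j$ for $x,y\in D_{r_j}$ with $|x-y|\le r_j$. Indeed,
this holds for $j=9$ by \eqref{eq:global}, and Proposition~\ref{prop:step}
carries it from $j-1$ to $j$.

Since $S_{j-1}\ge1$ and $\varpi\le3$, the ratio $S_j/S_{j-1}$ is bounded.
Raising it to the power $p-1$ therefore gives
\[
 S_j^{p-1}\le(1+Cr_j)S_{j-1}^{p-1}+C\varpi(r_j).
\]
The product $\prod_j(1+Cr_j)$ and the sum $\sum_jr_j^{\alpha/8}$ converge, and
$\omega(f;\cdot)$ is nondecreasing. Thus
\[
 S_j^{p-1}\le C\Bigl(1+\sum_{i=10}^j\omega(f;r_i)\Bigr)
 \le C\left(1+\int_{r_j}^1\omega(f;t)\,\frac{\mathrm dt}{t}\right).
\]
Let $x,y\in B_1$. If $r_{j+1}<|x-y|\le r_j$ with $j\ge9$, then
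$|u(x)-u(y)|\le2S_j|x-y|$. If $r_9<|x-y|\le1$, then
$|u(x)-u(y)|\le2^9|x-y|$. In both cases
\[
 |u(x)-u(y)|\le C|x-y|
 \left(1+\int_{|x-y|}^1\omega(f;t)\,\frac{\mathrm dt}{t}\right)^{1/(p-1)}.
\]
Undoing the normalization \eqref{eq:normal} gives \eqref{eq:main}.
\end{proof}

\begin{remark}[Other kernels]
The argument also covers weak solutions for the kernels treated in \cite{X}.
These are $K(z)=k(z)|z|^{-n-sp}$, with $k$ even, continuous for $z\ne0$, and
$0<\lambda\le k\le\Lambda$. Proposition~\ref{prop:holder} then comes from
\cite[Theorem~2.1]{BT}, which applies because weak solutions are continuous
\cite{Co} and satisfy the viscosity inequalities \cite[Section~1.2]{BT}. Let
$\omega_k$ be the modulus of continuity of $k$ on $\{|z|\ge1/16\}$. The only
other change is that $|x-x'|$ in \eqref{eq:H} becomes
$|x-x'|+\omega_k(|x-x'|)$, which adds $\omega_k(r)$ to $\varpi(r)$. As
$\omega_k\le\Lambda$, the logarithmic bound of Corollary~\ref{cor:main} holds
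with $C=C(n,p,\lambda,\Lambda)$. If $\int_0^1\omega_k(t)\dd t/t$ is finite,
then \eqref{eq:main} holds with a constant that also depends on this integral.
\end{remark}

\section{Sharpness for a given modulus}\label{sec:sharp}

\begin{theorem}[{\cite[Theorem~5.1]{X}}]\label{thm:sharp}
Let $\omega:(0,1]\to[0,1]$ be nondecreasing and subadditive, with
$\omega(1)=1$. There is a continuous $u\in W^{s,p}_{\mathrm{loc}}(\R^n)$ that
solves $(-\Delta_p)^su=f$ weakly in $B_2$ for some $f$, with $u(0)=0$,
$\norm{u}_{L^\infty(\R^n)}+\norm{f}_{L^\infty(B_2)}\le C$, and
\[
 \omega(f;r)\asymp\omega(r),\qquad
 u(re_1)\asymp r\left(1+\int_r^1\omega(t)\,\frac{\mathrm dt}{t}\right)^{1/(p-1)}
 \qquad(0<r\le1).
\]
The datum $f$ is continuous when $\omega(0+)=0$.
\end{theorem}

\subsection{Construction of the profile}

For $j\ge0$ put $\omega_j=\omega(2^{-j})$ and $q_j=2\omega_j-\omega_{j-1}$,
with $\omega_{-1}=0$. This is a dyadic version of the weight
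$\Omega-t\Omega'$ that \cite{X} forms from a smooth concave
$\Omega\asymp\omega$. Subadditivity and telescoping give
\begin{equation}\label{eq:q}
 0\le q_j\le2\omega_j,\qquad \sum_{j=0}^kq_j=\omega_k+\sum_{j=0}^k\omega_j,
 \qquad \sum_{j=0}^k2^jq_j=2^{k+1}\omega_k.
\end{equation}
Let $\sigma_k=(q_0+\dots+q_k)^{1/(p-1)}$, $\sigma_{-1}=0$ and
$c_j=\sigma_j-\sigma_{j-1}$. Since $q_0=2$ and $q_j\le2$, we have, using
\eqref{eq:J1} for the second relation,
\begin{equation}\label{eq:sigma}
 \sigma_k\le\sigma_j\le(1+j-k)^{1/(p-1)}\sigma_k\quad(j\ge k\ge0),\qquad
 \sigma_j^{p-2}c_j\asymp q_j.
\end{equation}
Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$
on $[-3,3]$ and supported in $[-4,4]$. Define
\[
 a_k(x)=\sum_{j=0}^kc_j\chi(2^jx),\qquad v_k(x)=\int_0^xa_k,\qquad
 v=\lim_{k\to\infty}v_k.
\]
We have $a_k\le\sigma_k$, with equality for $|x|\le3\cdot2^{-k}$. By
\eqref{eq:sigma}, the odd function $v$ is bounded by $C$, lies in
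$W^{1,p}_{\mathrm{loc}}(\R)$, and satisfies
\begin{equation}\label{eq:growth}
 \sigma_k\min\{r,2^{-k}\}\le v(r)\le\sigma_kr+4\sum_{j>k}2^{-j}c_j
 \le C\sigma_k(r+2^{-k})\qquad(r\ge0).
\end{equation}

\subsection{Estimates for a single bump}

Write $\bar b(x,t)=\frac1t\int_x^{x+t}b$ for the average of a function $b$ over
the segment from $x$ to $x+t$. In dimension one, $sp=p-1$ gives
\begin{equation}\label{eq:oned}
 (-\Delta_p)^sv_k(x)=\int_0^\infty
 \bigl[\bar a_k(x,-t)^{p-1}-\bar a_k(x,t)^{p-1}\bigr]\frac{\mathrm dt}{t}
 \qquad(|x|<2).
\end{equation}
The integral converges uniformly in $x$, because $a_k$ is smooth, compactly
supported and positive on $[-3,3]$. Let
$g_j=(-\Delta_p)^sv_j-(-\Delta_p)^sv_{j-1}$, with $v_{-1}=0$. Each $g_j$ is odd.

\begin{lemma}\label{lem:bump}
For $j\ge0$ and $|x|<2$,
\[
 |g_j(x)|+2^{-j}|g_j'(x)|\le Cq_j(1+2^j|x|)^{-\alpha}.
\]
\end{lemma}
\begin{proof}
For $j=0$, the integrand in \eqref{eq:oned} vanishes when $t\le1$. When
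$|t|\ge1$, we have $\bar a_0\asymp1/|t|$ and $|\partial_x\bar a_0|\le C/|t|$.
The bound follows.

For $j\ge1$, put $b(x)=a_{j-1}(2^{-j}x)/\sigma_{j-1}$ and
$\varepsilon=c_j/\sigma_{j-1}\le C$. Then $0\le b\le1$, and $b=1$ on $[-6,6]$.
By scaling, $g_j(x)=\sigma_{j-1}^{p-1}\Gamma(2^jx)$, where
\[
 \Gamma(x)=\int_0^\infty\bigl[P(x,-t)-P(x,t)\bigr]\frac{\mathrm dt}{t},\qquad
 P=(\bar b+\varepsilon\bar\chi)^{p-1}-\bar b^{\,p-1}.
\]
Since $\sigma_{j-1}^{p-1}\varepsilon\le Cq_j$, it suffices to show that
$|\Gamma|+|\Gamma'|\le C\varepsilon(1+|x|)^{-\alpha}$ on $\R$.

The function $P$ vanishes unless the segment from $x$ to $x+t$ meets $[-4,4]$,
which requires $|t|\ge|x|-4$. For $|t|\le1$ it follows that
$P=(1+\varepsilon\bar\chi)^{p-1}-1$, so
$|\partial_tP|+|\partial_t\partial_xP|\le C\varepsilon$. This range contributes
at most $C\varepsilon$ to $|\Gamma|+|\Gamma'|$, and nothing when $|x|>5$.

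If $|t|\ge1$ and the segment meets $[-4,4]$, it contains a unit interval on
which $b=1$. Thus $1/|t|\le\bar b\le1$, while $\bar\chi$,
$|\partial_x\bar\chi|$ and $|\partial_x\bar b|$ are at most $8/|t|$. By the
mean value theorem,
\[
 |P|+|\partial_xP|\le C\varepsilon\,\bar b^{\,p-2}/|t|
 \le C\varepsilon|t|^{-\alpha}.
\]
Integrating against $\mathrm dt/t$ over $t\ge\max\{1,|x|-4\}$ gives the bound.
\end{proof}

\subsection{The example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Oddness and Lemma~\ref{lem:bump} give
$|g_j(x)|\le Cq_j\min\{2^j|x|,(2^j|x|)^{-\alpha}\}$. Summing geometric series
and using \eqref{eq:q}, we find that on $(-2,2)$
\[
 \sum_{j\ge k}|g_j|\le C\omega_k,\qquad \sum_{j\le k}|g_j'|\le C2^k\omega_k.
\]
Hence $g=\sum_jg_j$ is odd, bounded by $C$ and continuous away from $0$, and
\begin{equation}\label{eq:upper}
 |g(x)-g(y)|\le C\omega_k\qquad\text{for }|x-y|\le2^{-k}.
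\end{equation}
Symmetrizing the truncated integrals in \eqref{eq:oned} shows that $v_k$ is a
weak solution in $(-2,2)$ with datum $g_0+\dots+g_k$. Since
$|v_k(x)-v_k(y)|\le|v(x)-v(y)|$, dominated convergence shows that $v$ is a weak
solution with datum $g$.

Next we bound $g$ from below at $x=2^{-k}$, $k\ge0$. For $m\ge k$ and $t>0$,
\[
 t\bigl[\bar a_m(x,-t)-\bar a_m(x,t)\bigr]
 =\sum_{j=0}^mc_j\int_0^t\bigl[\chi(2^j(x-y))-\chi(2^j(x+y))\bigr]\dd y,
\]
and every term is nonnegative. If $j\le k$ and $5\le2^jt\le10$, the $j$th term
equals $2c_jx$. Both averages are then comparable to $\sigma_j$: they are at
most $2v(x+t)/t\le C\sigma_j$ by \eqref{eq:growth}, and they are at least
$\sigma_j/10$ because $a_m\ge\sigma_j$ on $[-3\cdot2^{-j},3\cdot2^{-j}]$. By
\eqref{eq:J1} and \eqref{eq:sigma}, this range of $t$ contributes at least
$cx\,2^jq_j$ to \eqref{eq:oned} for $v_m$. Summing over $j\le k$ with
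\eqref{eq:q} and letting $m\to\infty$, we obtain
\begin{equation}\label{eq:lower}
 g(2^{-k})=-g(-2^{-k})\ge c\,\omega_k.
\end{equation}

As in \cite{X}, set $u(x)=v(x_1)$ and $f(x)=\gamma g(x_1)$, where
$\gamma=\gamma(n,p)>0$ is defined by
$\int_{\R^{n-1}}K(t,z')\dd z'=\gamma|t|^{-p}$ (and $\gamma=1$ if $n=1$). By
Fubini's theorem, \eqref{eq:weak} reduces to the equation for $v$ tested with
$\int\zeta(x_1,x')\dd x'$.

Recall that $\omega_{k+1}\le\omega_k\le2\omega_{k+1}$. So \eqref{eq:upper}
gives $\omega(f;r)\le C\omega(r)$, and the continuity of $f$ when
$\omega(0+)=0$. The reverse inequality follows from \eqref{eq:lower} with
$2^{1-k}<r\le2^{2-k}$, since $g$ is continuous at $\pm2^{-k}$. Finally, for
$2^{-k-1}<r\le2^{-k}$, \eqref{eq:growth} and \eqref{eq:q} give
\[
 u(re_1)\asymp\sigma_kr,\qquad
 \sigma_k^{p-1}\asymp\sum_{j=0}^k\omega_j
 \asymp1+\int_r^1\omega(t)\,\frac{\mathrm dt}{t}.\qedhere
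\]
\end{proof}

\end{document}
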